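\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\G{\Gamma}
\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\sm{\smallsetminus}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newenvironment{proof}{\par\medskip\noindent{\it Proof.}~}{\hfill $\square$\par\medskip}

\title{A short proof of the Freiheitss\"atze for one-relator quotients of limit groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Howie and Saeed proved three Freiheitss\"atze for one-relator quotients of
limit groups with $1$-acylindrical cyclic splittings. We derive all three from
two applications of Euler's formula to a planar picture. The proof uses no
induction on the relator, no ping-pong, and no earlier Freiheitssatz or theorem
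on equations over groups.
\end{abstract}

\section{Introduction}

By Magnus's Freiheitssatz \cite{Mag}, a free factor of a free group $F$ embeds
in $F/N(R)$ as long as it contains no conjugate of $R$. (Here $N(R)$ is the
normal closure of $R$.) Howie \cite{How04} found a version for surface groups,
and Howie and Saeed \cite{HS} proved three versions for limit groups, with the
vertex groups of a cyclic splitting in place of the free factors.

In their theorems, $\G=\pi_1(\mathcal{G},X)$ is a limit group, the graph of
groups $(\mathcal{G},X)$ is $1$-acylindrical, and $R\in\G$. For an edge $e$ of
$X$, we write $\ell_e(R)$ for the number of times that a cyclically reduced
loop representing the conjugacy class of $R$ crosses $e$, and $\sigma_e(R)$ for
the same count with signs.

\medskip\noindent{\bf Theorem \ref{zero}}
{\it If $e$ has cyclic edge group and $\ell_e(R)>0=\sigma_e(R)$, then
$\pi_1(\mathcal{G},Y)\to\G/N(R)$ is injective for each component $Y$ of
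$X\sm\{e\}$.}

\medskip\noindent{\bf Theorem \ref{one}}
{\it If $e$ has cyclic edge group and $\ell_e(R)>1=\sigma_e(R)$, then
$\pi_1(\mathcal{G},X\sm\{e\})\to\G/N(R)$ is injective.}

\medskip\noindent{\bf Theorem \ref{two}}
{\it If $e\ne f$ have cyclic edge groups and $\ell_e(R),\ell_f(R)\ge1$, then
$\pi_1(\mathcal{G},Y)\to\G/N(R)$ is injective for each component $Y$ of
$X\sm\{e,f\}$.}

\medskip
The proofs in \cite{HS} involve two inductions on the length of $R$, each with
separating and nonseparating cases, and a ping-pong argument with several
cases. They also rely on the Freiheitssatz of Baumslag and Pride \cite{BP}, on
Howie's theorem about nonsingular systems of equations \cite{How81}, and on
Klyachko's theorem \cite{Kl} in the form given by Fenn and Rourke \cite{FR}.
Since then, Chen \cite{Chen} has proved a Freiheitssatz for more general HNN
extensions with exponent sum one, by a linear programming estimate for
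surfaces. Feldkamp \cite{Fel} has treated amalgams of free groups over maximal
cyclic subgroups, which need not be limit groups.

Our main step is a direct proof that the vertex groups embed whenever $R$
visits two different vertices of a graph with cyclic edge groups (Theorem
\ref{vertices}). We order the conjugates of $R$, mark a lowest and a highest
corner in each region of a picture, and show by linear algebra that every disc
keeps two unmarked corners. This contradicts Euler's formula. Theorems
\ref{zero} and \ref{two} then follow from a single Magnus rewriting. The free
product theorem \cite[Theorem 4.1]{HS}, previously proved by ping-pong, turns
out to be a special case of Theorem \ref{vertices}. With it, a second count on
the same kind of picture gives Theorem \ref{one}.

Orders were used to count corners in pictures by Duncan and Howie \cite{DH},
and related ideas appear in the work of Helfer and Wise \cite{HW} and in the
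stackings of Louder and Wilton \cite{LW}. The arguments closest to our first
count are those of Chen and Lodha \cite{CL} and of Gonz\'alez, Mittal and Wood
\cite{GMW} for free products. There only finitely many translates of the axis
of $R$ cross an edge of the Bass--Serre tree, so one of them is lowest. With
infinite edge groups this fails, and the Claim in \S\ref{sv} is our substitute.
It was suggested by Mineyev's order-essential edges \cite{Min}; for a related
use of orders and skew fields, see Wilson \cite{Wil}. The rewriting in
\S\ref{s1} is Klyachko's, as used in \cite{HS}, and the count which follows it
is a discrete form of his traffic argument \cite{Kl,FR}.

In \S\ref{prelim} we collect the standard facts that we use and construct the
pictures. Theorem \ref{vertices} is proved in \S\ref{sv}, and the three
theorems above in \S\S\ref{s0}, \ref{s1} and \ref{s2}.

\section{Limit groups and pictures}\label{prelim}

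A group is {\em fully residually free} if each of its finite subsets is mapped
injectively by some homomorphism to a free group of finite rank. Limit groups
are the finitely generated examples. The property passes to subgroups and, by
normal forms, from $\G$ to $\G*\Z$.

Besides Bass--Serre theory, we use two textbook facts \cite{MKS,Pas}.
\begin{itemize}
\item If $F$ is free of finite rank, then the terms $\gamma_nF$ of its lower
central series have trivial intersection, and each $F/\gamma_nF$ is
torsion-free.
\item A finitely generated torsion-free nilpotent group $Q$ has a total order
invariant under left and right multiplication. The ring $\Z Q$ is a Noetherian
domain, so it has a skew field of fractions, in which any finite set has a
common left denominator.
\end{itemize}

A graph of groups is {\em $1$-acylindrical} if no nontrivial element of its
fundamental group fixes two different edges of the Bass--Serre tree. This
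property survives passing to subgraphs, passing to covers and collapsing
subgraphs. It implies that edge stabilisers are malnormal, and that nontrivial
elements fixing different edges do not commute. It also implies that the
centraliser of a hyperbolic element acts faithfully by translations on its
axis, and so is cyclic.

\medskip
For the rest of this section let $\G$ be any group acting without inversions on
a tree $T$, and let $R$ be a hyperbolic element which generates its own
centraliser. Number the vertices of its axis consecutively, so that
$Rv_i=v_{i+\ell}$ with $\ell>0$. Let $e_i$ be the edge joining $v_i$ and
$v_{i+1}$.

Suppose that some $w\ne1$ in $N(R)$ fixes a vertex. Write $w$ as a product of
$n_0$ conjugates of $R^{\pm1}$, choosing both $w$ and the product to minimise
$n_0$. Let $S$ be a large disc with the interiors of $n_0$ small {\em discs}
removed. The product defines a homomorphism $\rho:\pi_1(S)\to\G$ which sends
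the outer boundary to $w$, and the anticlockwise boundary of each disc to a
conjugate of $R^s$, where $s=\pm1$ is the {\em sign} of the disc. Thus each
line in the universal cover $\widetilde S$ lying over the boundary of a disc is
translated anticlockwise by a generator of its stabiliser with image
$gR^sg^{-1}$. We call $gRg^{-1}$ the {\em label} of the line.

Define a $\rho$-equivariant map $\widetilde S\to T$ as follows. Map each such
line homeomorphically onto the axis of its label, and each line over the outer
boundary to a vertex. Extend over $\widetilde S$, using the contractibility of
$T$, and make the map transverse to the midpoints of the edges. The preimage of
the midpoints projects to finitely many disjoint closed curves, which we
ignore, and {\em arcs}, which have $\ell$ ends on each disc. The discs and arcs
form the {\em picture}. Its {\em regions} are the bounded components of its
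complement in the plane. Let $n_1$ and $n_2$ be the numbers of arcs and
regions.

The ends of the arcs cut the boundary of each disc into $\ell$ {\em corners}.
The image of a lifted corner contains one vertex $v$. Since $R$ generates its
centraliser, there is a unique pair $(g,i)$ with $0\le i<\ell$ such that
$v=gv_i$ and the corner lies on a line with label $gRg^{-1}$. The {\em index}
$i$ does not depend on the lift, and each disc has one corner of each index.
Read anticlockwise about its disc, the corner leads from $ge_{i-1}$ to $ge_i$
if the disc is positive, and from $ge_i$ to $ge_{i-1}$ if it is negative.

\begin{Lemma}\label{euler}
The picture is connected. Hence its regions are simply connected, and
$n_0-n_1+n_2=1$.
\end{Lemma}

\begin{proof}
Otherwise, a simple closed curve running just outside a suitable component
encloses some but not all of the discs. It misses the preimage of the
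midpoints, so its image under $\rho$ fixes a vertex. This image is a product of
fewer than $n_0$ conjugates of $R^{\pm1}$, so it is trivial by minimality. We
may then discard the enclosed discs and obtain a shorter product for $w$, a
contradiction.
\end{proof}

Lift a region to $\widetilde S$, and walk round it so as to read each corner
anticlockwise about its disc. We get a cyclic sequence of corners, with pairs
$(g_j,i_j)$, signs $s_j$ and labels $g_jRg_j^{-1}$. By transversality the
vertices $g_jv_{i_j}$ all coincide, and each corner starts at the edge of $T$
where the previous one ends. Changing the lift multiplies all the $g_j$ on the
left by one element.

\begin{Lemma}\label{reduced}
Two corners of a region with the same label have the same pair $(g,i)$ and the
same sign. Consecutive corners of a region have different labels.
\end{Lemma}

\begin{proof}
The label and the vertex determine the pair. If the signs were opposite, we
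could join the two discs by a path across the region. A simple closed curve
enclosing just these discs and this path would have trivial image under $\rho$,
so both discs could be discarded. Finally, consecutive corners with the same
pair and sign would give $ge_{i-1}=ge_i$, which is false.
\end{proof}

\section{Two vertices}\label{sv}

\begin{Theorem}\label{vertices}
Let a fully residually free group $\G$ be the fundamental group of a finite
$1$-acylindrical graph of groups with cyclic edge groups. If $R\in\G$ is
hyperbolic and its axis meets two different orbits of vertices, then every
vertex group embeds in $\G/N(R)$.
\end{Theorem}

\begin{proof}
We may assume that the edge groups are infinite. Indeed, if one is trivial, add
a free factor $\Z$ to the vertex group at each end of the edge, and identify
these two factors along the edge. This replaces $\G$ by $\G*\Z$, preserves
$1$-acylindricity, and leaves cyclically reduced words cyclically reduced. We
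may also assume that $R$ generates its centraliser, since replacing $R$ by a
root keeps the axis and enlarges $N(R)$.

Suppose that the theorem fails, and take the picture of \S\ref{prelim}. Let
$c_i$ generate the stabiliser of $e_i$, so that $[c_{i-1},c_i]\ne1$. Choose a
homomorphism $\pi$ from $\G$ to a free group $F$ of finite rank, and then a
quotient $Q=F/\gamma_nF$, such that, with bars denoting images in $Q$,
\begin{enumerate}
\item[(a)] different labels in any one region have different images in $Q$;
\item[(b)] $[\bar c_{i-1},\bar c_i]\ne1$ for all $i$.
\end{enumerate}
This is possible because, up to conjugacy, only finitely many nontrivial
elements are required to survive. Fix a two-sided order on $Q$. In each region,
mark as {\em low} one corner whose label has least image in $Q$, and as
{\em high} one whose label has greatest image. These are different corners, by
(a) and Lemma \ref{reduced}.

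\medskip\noindent{\bf Claim}
{\it For each vertex $v$ of the axis, there is an index $i$ with $v_i\in\G v$
such that no low corner has index $i$. The same is true with ``high'' in place
of ``low''.}

\medskip
Let us first deduce the theorem. A low corner and a high corner cannot be
adjacent on a disc. For lift their regions so that they meet along the arc
which separates the two corners. Let $r$ be the label of these corners, and
$r'$ the label at the other end of the arc. In both regions $r$ and $r'$ label
consecutive corners, so $\bar r\ne\bar r'$. But the low corner gives
$\bar r\le\bar r'$, and the high corner gives $\bar r\ge\bar r'$.

Hence a disc with both a low and a high corner has at least two unmarked
corners, one on each of the two boundary paths between them. A disc with no
high corner, or with no low corner, also has two unmarked corners, by the Claim
applied to two orbits of vertices. There are $2n_1$ corners in all, of which
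$2n_2$ are marked. So $2n_1\ge2n_2+2n_0$, contrary to Lemma \ref{euler}.

\medskip
It remains to prove the Claim. We treat low corners; for high corners, reverse
the order. Form a graph whose vertices are the edges of $T$ at $v$, with an
edge $(g,i)$ from $ge_{i-1}$ to $ge_i$ whenever $gv_i=v$ and $0\le i<\ell$. The
stabiliser $\G_v$ acts on this graph. Let $L$ be a component containing an
edge, let $H\le\G_v$ be the stabiliser of $L$, and let $I$ be the set of
indices of the edges of $L$. Then $H$ contains the $\G$-stabiliser of each
vertex of $L$, and is transitive on the edges of $L$ of each index.

Let $K$ be the skew field of fractions of $\Z Q$. By (b), the free group
$\pi(H)$ is nonabelian, and a basis for it contains an element $x$ with
$\bar x\ne1$. Let $x$ act on $K$ by $z\mapsto\bar xz$, and let each other basis
element $y$ act by $z\mapsto\bar yz+1$. Then each $h\in H$ acts by a map
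$z\mapsto\bar hz+\mathrm{const}$. No point is fixed by all of $H$, since $x$
fixes only $0$, which $y$ moves.

On the other hand, the stabiliser of a vertex $\varepsilon$ of $L$ is generated
by one element $c$, and $\bar c\ne1$ by (b). It therefore fixes exactly one
point $p(\varepsilon)\in K$. The function $p$ is $H$-equivariant, and so is not
constant. By equivariance there are elements $\delta_i\in K$, for $i\in I$,
with
$$p(ge_i)-p(ge_{i-1})=\bar g\,\delta_i
\quad\mbox{for every edge $(g,i)$ of $L$.}$$
As $L$ is connected, the column vector $\delta=(\delta_i)$ is not zero.

Suppose that each $i\in I$ is the index of the low corner of some region. A
$\G$-translate of the sequence of corners of that region is a closed path in
$L$. Summing the differences of $p$ along it gives
$$\sum_j s_j\,\bar g_j\,\delta_{i_j}=0.$$
Multiply on the left so that the low corner has $g_j=1$. By (a) and Lemma
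\ref{reduced}, the corners with $\bar g_j\bar R\bar g_j^{-1}=\bar R$ together
contribute a nonzero integer multiple of $\delta_i$. For every other corner,
$\bar g_j$ lies in the set
$$U=\{u\in Q: u\bar Ru^{-1}>\bar R\}.$$
Taking one such equation for each $i\in I$, we obtain $(D+M)\delta=0$, where
$D$ is a diagonal matrix with nonzero integers on the diagonal, and $M$ is a
square matrix over $\Z Q$ whose entries are supported in $U$.

Thus $D+M$ is not invertible over $K$, so $\xi(D+M)=0$ for some nonzero row
vector $\xi$. Clearing denominators, we may take the entries of $\xi$ in
$\Z Q$. Among the group elements in their supports, choose $q$ with
$q\bar Rq^{-1}$ least. Then $q$ occurs in $\xi D$. But any group element
occurring in $\xi M$ has the form $q'u$, with $q'$ occurring in $\xi$ and
$u\in U$, and
$$(q'u)\bar R(q'u)^{-1}>q'\bar Rq'^{-1}\ge q\bar Rq^{-1}.$$
So $q$ does not occur in $\xi M$. This contradiction proves the Claim.
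\end{proof}

The following consequence recovers \cite[Theorem 4.1]{HS}.

\begin{Corollary}\label{free}
Let $H=P*_CB$ be fully residually free, with $C$ cyclic and malnormal in $H$
(we allow $P=C$). For each $h\in H\sm P$, the homomorphism $P*\<x\>\to H$ which
fixes $P$ and sends $x$ to $h$ is injective.
\end{Corollary}

\begin{proof}
The splitting $H*\<x\>=(P*\<x\>)*_CB$ is $1$-acylindrical, since $C$ is
malnormal in $H*\<x\>$. Write $h=pwp'$, where $p,p'\in P$ and $w$ is a reduced
word beginning and ending in $B\sm C$. Then $x^{-1}h$ is conjugate to the
cyclically reduced word $(p'x^{-1}p)w$, so it is hyperbolic. By Theorem
\ref{vertices}, $P*\<x\>$ embeds in $(H*\<x\>)/N(x^{-1}h)=H$.
\end{proof}

\section{Exponent sum zero}\label{s0}

From now on, $\G=\pi_1(\mathcal{G},X)$ is a limit group, $(\mathcal{G},X)$ is
$1$-acylindrical, and $R\in\G$. When $X$ has only one vertex, Magnus's method
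of passing to a cyclic cover supplies a second one.

\begin{Proposition}\label{rose}
Suppose that $X$ consists of one vertex, with group $A$, and finitely many
loops, each of which has cyclic edge group and is crossed by $R$. If some
nonzero homomorphism $\phi:\G\to\Z$ vanishes on $A$ and on $R$, then $A$ embeds
in $\G/N(R)$.
\end{Proposition}

\begin{proof}
Add a loop with trivial edge group and stable letter $s$, and put $\phi(s)=1$.
The kernel of $\phi:\G*\<s\>\to\Z$ is the fundamental group of a covering graph
of groups. This has a vertex $n$ with group $s^nAs^{-n}$ for each $n\in\Z$, and
an edge from $n$ to $n+\phi(t)$ for each stable letter $t$, including $s$.
Conjugate $R$ so that its cyclically reduced loop lifts to a closed path with
least vertex $0$, and let $m$ be the greatest vertex of this path. As $R$
crosses each loop of $X$ and $\phi\ne0$ on $\G$, we have $m\ge1$, and
$m\ge|\phi(t)|$ for every $t$.

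The full subgraphs on $[0,m]$, $[0,m-1]$ and $[1,m]$ are connected, because of
the $s$-edges. Let $H$, $H_-$ and $H_+$ be their fundamental groups. Then
$R\in H$, and
$$\G*\<s\>=\<H,s\mid sH_-s^{-1}=H_+\>,$$
where $s$ acts by the shift. (Each vertex and edge has a lift in $[0,m]$, and
the HNN relations just identify its successive lifts.)

Collapsing $[0,m-1]$ gives a splitting of $H$ with two vertices, both visited
by $R$. By Theorem \ref{vertices}, $H_-$ embeds in the quotient $H'$ of $H$ by
the normal closure of $R$ in $H$. So does $H_+$, by collapsing $[1,m]$ instead.
Hence $(\G*\<s\>)/N(R)$ is an HNN extension of $H'$, and $A\le H_-$ embeds in
it. This embedding factors through $\G/N(R)$.
\end{proof}

\begin{Theorem}\label{zero}
If $e$ has cyclic edge group and $\ell_e(R)>0=\sigma_e(R)$, then
$\pi_1(\mathcal{G},Y)\to\G/N(R)$ is injective for each component $Y$ of
$X\sm\{e\}$.
\end{Theorem}

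\begin{proof}
Collapse each component of $X\sm\{e\}$ to a vertex. If there are two vertices,
apply Theorem \ref{vertices}. If there is one, apply Proposition \ref{rose}
with $\phi=\sigma_e$.
\end{proof}

\section{Exponent sum one}\label{s1}

\begin{Theorem}\label{one}
If $e$ has cyclic edge group and $\ell_e(R)>1=\sigma_e(R)$, then
$\pi_1(\mathcal{G},X\sm\{e\})\to\G/N(R)$ is injective.
\end{Theorem}

\begin{proof}
As $\sigma_e(R)=1$, the edge $e$ does not separate $X$, and $R$ generates its
cyclic centraliser. Write $\G=\<A,t\mid tat^{-1}=b\>$ with
$A=\pi_1(\mathcal{G},X\sm\{e\})$. Put $H_{-1}=\<a\>$, and for $m\ge0$ let $H_m$
be generated by the groups $t^nAt^{-n}$ with $0\le n\le m$.

Since $Rt^{-1}$ lies in the normal closure of $A$, some conjugate of $R$ lies
in some $H_mt$. None lies in $H_0t$, since $\ell_e(R)>1$. Choose $m\ge0$ such
that $H_{m+1}t$ contains a conjugate of $R$ but $H_mt$ does not, and put
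$H=H_m$, $P=H_{m-1}$ and $P'=tPt^{-1}$. Then $\G$ is the HNN extension
$\<H,t\mid tPt^{-1}=P'\>$, and
$$H=P*_{\<t^mat^{-m}\>}t^mAt^{-m}=P'*_{\<b\>}A.$$
So Corollary \ref{free} applies to both $P\le H$ and $P'\le H$.

Because $H_{m+1}$ is generated by $H$ and $tHt^{-1}$, we can conjugate $R$ into
the form
$$R=\beta_0t\,(\alpha_1t^{-1}\beta_1t)\cdots(\alpha_kt^{-1}\beta_kt),
\qquad\alpha_i,\beta_i\in H.$$
Do this with $k$ least. Then $k\ge1$, by the choice of $m$. The word is
cyclically reduced: if $\alpha_i\in P$ or $\beta_i\in P'$ for some $i\ge1$,
then replacing $t\alpha_it^{-1}$ or $t^{-1}\beta_it$ by an element of $H$ would
give a cyclic word of the same form with smaller $k$.

Let $T$ be the Bass--Serre tree of this HNN extension, with edges oriented by
$t$. Let $e_0,\dots,e_{2k}$ correspond to the successive letters $t^{\pm1}$ of
$R$, so that $e_i$ points forwards along the axis for even $i$ and backwards
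for odd $i$ in this range. At $v_0$, one edge of the axis points in and the
other out. At each of $v_1,\dots,v_{2k}$, both point in or both point out.

\medskip
Suppose that $H$ does not embed in $\G/N(R)$, and take the picture of
\S\ref{prelim}. List the arc ends on each disc in anticlockwise order, naming
them by the corresponding edges of the axis, and number them as follows.
$$
\begin{array}{l|cccccc}
\mbox{positive disc}&e_1&e_2&e_3&\cdots&e_{2k}&e_0\\
\mbox{number}&1&2&3&\cdots&2k&4k-2\\ \hline
\mbox{negative disc}&e_0&e_{2k}&e_{2k-1}&\cdots&e_2&e_1\\
\mbox{number}&1&2k-1&2k&\cdots&4k-3&4k-2
\end{array}
$$
(For $k=1$ the numbers are $1,2,2$ and $1,1,2$.) Call the first end in each
list {\em initial}. A number is even exactly when the anticlockwise boundary of
the disc crosses the edge of $T$ in its positive direction. So the numbers at
the two ends of an arc have opposite parity.

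An {\em ascent} is a passage along an arc, in the walk round a region, from an
end which is not initial to an end with a larger number. The two sides of an
arc are walked in opposite directions, so each arc carries at most one ascent.
An arc with an initial end carries none, and by parity there are exactly $n_0$
such arcs. Hence there are at most $n_1-n_0=n_2-1$ ascents, and some region has
no ascent.

In this region, let $\mu_j$ be the number of the end at which the walk enters
the $j$th corner. The table shows the following.
\begin{enumerate}
\item If $i_j\ne0$, then $\mu_{j+1}\le\mu_j$. For if $i_j=1$ then $\mu_j=4k-2$
is the largest number of all. Otherwise the walk leaves the corner at a
non-initial end numbered $\mu_j+1$, and the arc leads to a smaller number.
\item If $i_j=0$ and $s_j=-1$, then $\mu_{j+1}<2k-1$, since the walk leaves at
a non-initial end numbered $2k-1$.
\item If $i_j=0$ and $s_j=1$, then $\mu_j=2k$.
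\end{enumerate}
Thus after a negative corner of index $0$, the numbers $\mu_j$ stay below $2k$,
and the walk never meets a positive corner of index $0$. But these two kinds of
corner occur equally often in a region: they are the corners which lead from an
outward to an inward edge of $T$, and from an inward to an outward edge. So
neither kind occurs. By 1, the $\mu_j$ then have a common value $\mu$. By the
table, all corners of the region have the same index
$i=\min(\mu+1,\,4k-1-\mu)$.

\medskip
Let $E$ be the stabiliser of $e_{i-1}$. Since $i\ne0$, we have $e_i=he_{i-1}$
for some $h\in\G_{v_i}\sm E$. The pair $(\G_{v_i},E)$ is conjugate to $(H,P)$
or to $(H,P')$, so by Corollary \ref{free}, $h$ has infinite order and
$\<E,h\>=E*\<h\>$. Put $u_j=g_j$ if $s_j=1$, and $u_j=g_jh$ if $s_j=-1$. The
$j$th corner leads from $u_je_{i-1}$ to $u_jh^{s_j}e_{i-1}$, so
$u_{j+1}=u_jh^{s_j}p_j$ with $p_j\in E$. Going once round the region gives
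$$\prod_j h^{s_j}p_j=1.$$
By the normal form in $E*\<h\>$, there is a $j$ with $p_j=1$ and
$s_{j+1}=-s_j$. Then $g_{j+1}=g_j$, contrary to Lemma \ref{reduced}. Hence $H$,
and with it $A$, embeds in $\G/N(R)$.
\end{proof}

\section{Two edges}\label{s2}

\begin{Theorem}\label{two}
If $e\ne f$ have cyclic edge groups and $\ell_e(R),\ell_f(R)\ge1$, then
$\pi_1(\mathcal{G},Y)\to\G/N(R)$ is injective for each component $Y$ of
$X\sm\{e,f\}$.
\end{Theorem}

\begin{proof}
Collapse each component of $X\sm\{e,f\}$ to a vertex. Since $R$ crosses both
edges, it visits every vertex. If there is more than one vertex, apply Theorem
\ref{vertices}. Otherwise, choose integers $(p,q)\ne(0,0)$ with
$p\sigma_e(R)+q\sigma_f(R)=0$, and apply Proposition \ref{rose} with
$\phi=p\sigma_e+q\sigma_f$.
\end{proof}

\end{document}
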